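\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}

\title[The implicit curve theorem in the Heisenberg group]
{{\bf An elementary proof of the implicit curve theorem in the Heisenberg group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem by Leonardi and Magnani: two intrinsic regular
surfaces of the first Heisenberg group meet along a simple arc near any common point
where their horizontal normals are independent. The main tool is a Newton iteration
along horizontal lines, which only needs calculus in one variable.
\end{abstract}

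\keywords{Heisenberg group, vertical curves, implicit function theorem, Newton iteration}

\maketitle

\tableofcontents

\section{Introduction}

This note deals with the local topology of level sets of $\R^2$-valued mappings on the
first Heisenberg group $\H$. The mappings are continuously differentiable in the
intrinsic sense, so they may have no derivative in the vertical direction.

For mappings from $\H^n$ to $\R^k$ with $k\leq n$, B. Franchi, R. Serapioni and
F. Serra Cassano proved that regular level sets are locally intrinsic graphs,
\cite{FSSC01}, \cite{FSSC07}. This description requires a subgroup complementary to the
kernel of the differential. When $n=1$ and $k=2$ the kernel is the center of $\H$,
which has no such complement. Nevertheless, G. P. Leonardi and V. Magnani showed that the
level set is locally a curve, \cite[Theorem~1.1]{LM}. Our purpose is to give a simpler
proof of their result, which reads as follows.

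\begin{The}\label{ImplCurv}
Suppose that two $\H$-regular surfaces $\Sigma_1,\Sigma_2\subset\H$ have linearly
independent horizontal normals at a common point $p$. Then there are a neighbourhood
$O\subset\H$ of $p$ and an injective continuous curve $\Gamma:[0,1]\to\H$ such that
\[
\Sigma_1\cap\Sigma_2\cap O=\Gamma([0,1]).
\]
\end{The}

\noindent
In our construction $O$ is compact and convex, and $p$ is not an endpoint of $\Gamma$.

The proof in \cite{LM} writes $\Sigma_2$ as an intrinsic graph and follows the
characteristics of an associated Burgers equation. It uses results from \cite{ASCV},
\cite{AreSer}, \cite{BSC} and \cite{Daf}, along with the selection of a monotone flow for
an ODE without uniqueness. A. Kozhevnikov obtained the theorem independently,
\cite{Koz11}. He combines a cone estimate with topological degree to show that the level
set is Reifenberg flat at all small scales, and then parametrizes such sets by a dyadic
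algorithm. He also gives a second proof by selection of a flow, which avoids \cite{Daf}.
His version for mappings from $\H^n$ to $\R^{2n}$, \cite[Theorem~5.3.7]{Koz15}, is the
one used in the recent proof of the coarea formula by G. Antonelli and R. Young,
\cite{AY26}. When the horizontal gradient is H\"older continuous, V. Magnani,
E. Stepanov and D. Trevisan construct the curve through the sewing lemma and Schauder's
theorem, \cite{MST}. Intersections of intrinsic Lipschitz graphs are treated in
\cite{AY24}. These works also yield metric information on the curve, which we do not
pursue.

Let us describe our argument. We may assume that $p=0$ and that the intersection is
locally the zero set of a mapping $f$ with $\nabla_Hf(0)=\Id$. Integration along a
horizontal segment gives
\[
|f(x\cdot v)-f(x)-v|\leq |v|/2
\]
for small $x$ and small horizontal $v$. This inequality is used twice. First, it shows
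that the continuous mapping $x\mapsto x\cdot(-f(x))$ reduces $|f|$ by at least one half.
Its iterates therefore carry a segment of the vertical axis to a continuous path of zeros
of $f$, see Theorem~\ref{path}. Second, it shows that the horizontal plane at a zero $q$
contains no other small zero. If $q$ is close to the origin, then our path starts below
this plane and ends above it. It has to cross the plane, and it can only do so at $q$.
Hence one path visits all zeros near the origin. This path need not be injective, but
Lemma~\ref{order} gives an explicit homeomorphism of its image onto an interval.

The proof thus needs no intrinsic graphs, differential equations, degree theory,
flatness estimates or stratified mean value theorem. It relies on none of the papers
cited here, although several of its ingredients are known. The iteration is Newton's
method with frozen derivative, familiar from the surjection theorem of L. M. Graves,
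\cite{Gra}. The uniqueness of the zero in a horizontal plane is a weak form of the cone
property of \cite[Subsection~5.1]{LM}. Horizontal planes are used to order the curve in
\cite{Koz11} and \cite{AY24}. The closest results to Lemma~\ref{order} are Lemma~3.1 and
Proposition~3.2 of \cite{AY24}, where transitivity is also deduced from connectedness;
the topological principle goes back to S. Eilenberg, \cite{Eil}. What appears to be new
is to run the iteration on a whole vertical segment and then to recover the level set by
the intermediate value theorem. Connectedness, which is the main difficulty, is then
available from the start.

\section{Basic facts}\label{basicf}

We write points of $\H=\R^2\times\R$ as $x=(x_1,x_2)$, with $x_1\in\R^2$ and $x_2\in\R$.
The group operation is
\[
x\cdot y=\big(x_1+y_1,\;x_2+y_2+\omega(x_1,y_1)\big),
\quad\mbox{where}\quad \omega(u,v)=\det(u,v),
\]
and $x^{-1}=-x$. A vector $v\in\R^2$ is identified with the {\em horizontal} element
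$(v,0)$. We set
\[
\|x\|=\max\big\{|x_1|,\sqrt{|x_2|}\big\}\quad\mbox{and}\quad d(x,y)=\|x^{-1}\cdot y\|.
\]
Since $|\omega(u,v)|\leq|u|\,|v|$, we have $\|x\cdot y\|\leq\|x\|+\|y\|$. Thus $d$ is a
distance, and it induces the Euclidean topology. The ball $D_r=\{x:\|x\|\leq r\}$ is a
compact convex cylinder.

The {\em height} of $y$ over $x$ is the number
\[
h(x,y)=(x^{-1}\cdot y)_2=y_2-x_2-\omega(x_1,y_1).
\]
The function $h$ is continuous, affine in each variable and satisfies $h(y,x)=-h(x,y)$.
It vanishes exactly when $y$ belongs to $\{x\cdot v:v\in\R^2\}$, the
{\em horizontal plane} at $x$.

\begin{Def}\rm
Let $\Omega\subset\H$ be open. A mapping $f:\Omega\lra\R^k$ belongs to
$\cC^1(\Omega,\R^k)$ if there is a continuous field $\nabla_Hf$ of $k\times2$ matrices
such that, for every $x\in\Omega$,
\begin{equation}\label{diff}
f(x\cdot y)=f(x)+\nabla_Hf(x)\,y_1+o(\|y\|)\quad\mbox{as}\quad y\to0.
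\end{equation}
In particular, such a mapping is continuous.
\end{Def}

\begin{Def}\rm
A set $\Sigma\subset\H$ is an {\em $\H$-regular surface} if every $p\in\Sigma$ has an open
neighbourhood $\Omega$ such that $\Sigma\cap\Omega=f^{-1}(0)$ for some
$f\in\cC^1(\Omega,\R)$ with nowhere vanishing $\nabla_Hf$. The vector
$\nabla_Hf(p)/|\nabla_Hf(p)|$ is called a {\em horizontal normal} at $p$.
\end{Def}

The next lemma is our basic estimate. Matrices are measured in the operator norm.

\begin{Lem}\label{meanv}
Let $f\in\cC^1(\Omega,\R^2)$ satisfy $|\nabla_Hf-\Id|\leq1/2$ on a convex set
$D\subset\Omega$. If $v\in\R^2$ and both $x$ and $x\cdot v$ belong to $D$, then
\begin{equation}\label{key}
|f(x\cdot v)-f(x)-v|\leq|v|/2.
\end{equation}
\end{Lem}
{\sc Proof.}
The curve $s\mapsto x\cdot(sv)$ is affine, so it stays in $D$ for $0\leq s\leq1$.
Since $(sv)\cdot(\sigma v)=(s+\sigma)v$, formula \eqref{diff} shows that
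$s\mapsto f(x\cdot(sv))-sv$ has derivative $\big(\nabla_Hf(x\cdot(sv))-\Id\big)v$.
This has norm at most $|v|/2$, and we integrate over $[0,1]$. $\Box$

\section{Horizontal iteration and existence of a path}

In this section we push a vertical segment into the zero set of $f$.

\begin{The}\label{path}
Let $f\in\cC^1(\Omega,\R^2)$, let $r>0$ be such that $D_{2r}\subset\Omega$ and set
$I=[-r^2,r^2]$. Assume that
\begin{equation}\label{small}
|\nabla_Hf-\Id|\leq1/2\ \mbox{ on }D_{2r}
\qquad\mbox{and}\qquad
|f(0,t)|\leq r/4\ \mbox{ for all }t\in I.
\end{equation}
Then there is a continuous curve $\gamma:I\lra D_{2r}\cap f^{-1}(0)$ whose endpoints
$a=\gamma(-r^2)$ and $b=\gamma(r^2)$ satisfy $a_2<0<b_2$.
\end{The}
{\sc Proof.}
For $t\in I$ we set
\[
\gamma^0(t)=(0,t)\quad\mbox{and}\quad
\gamma^{k+1}(t)=\gamma^k(t)\cdot\big(-f(\gamma^k(t))\big).
\]
We prove by induction that each $\gamma^k$ is a continuous curve in $D_{2r}$ and that
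\begin{equation}\label{induct}
d\big(\gamma^0(t),\gamma^k(t)\big)\leq(1-2^{-k})\,\frac r2
\qquad\mbox{and}\qquad
|f(\gamma^k(t))|\leq2^{-k}\,\frac r4\,.
\end{equation}
For $k=0$ this follows from \eqref{small}. If it holds for $k$, then $\gamma^{k+1}$ is
well defined and continuous, and
\begin{equation}\label{step}
d\big(\gamma^k(t),\gamma^{k+1}(t)\big)=|f(\gamma^k(t))|\leq2^{-k}\,\frac r4\,.
\end{equation}
This gives the first inequality of \eqref{induct} for $k+1$. As $\|\gamma^0(t)\|\leq r$,
it follows that $\gamma^{k+1}(t)\in D_{2r}$. We may then apply \eqref{key} with
$x=\gamma^k(t)$ and $v=-f(x)$, getting $|f(\gamma^{k+1}(t))|\leq|f(\gamma^k(t))|/2$.
The induction is complete.

By \eqref{step}, the curves $\gamma^k$ converge uniformly in the compact metric space
$(D_{2r},d)$ to a continuous curve $\gamma$. By \eqref{induct}, we have $f(\gamma(t))=0$
and $d\big((0,t),\gamma(t)\big)\leq r/2$. The last inequality implies
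$|\gamma(t)_2-t|\leq r^2/4$, and the choices $t=\pm r^2$ give $a_2<0<b_2$. $\Box$

\section{Ordering the points of a path}

The curve $\gamma$ may stop or retrace its steps. The following lemma provides an
injective parametrization of its image.

\begin{Lem}\label{order}
Let $I$ be a compact interval of positive length, let $\gamma:I\lra\H$ be continuous and
set $K=\gamma(I)$. Assume that $h(x,y)\neq0$ for all distinct $x,y\in K$. Then there is a
homeomorphism $\lambda$ of $K$ onto a compact interval such that
$\lambda(x)\leq\lambda(y)$ if and only if $h(x,y)\geq0$.
\end{Lem}
{\sc Proof.}
For $x,y\in K$ we write $x\prec y$ if $h(x,y)>0$ and $x\preceq y$ if $h(x,y)\geq0$.
Exactly one of the relations $x\prec y$, $x=y$, $y\prec x$ holds. Given $x\prec y$, the set
\[
\{z\in K:\ y\preceq z\ \mbox{ and }\ z\preceq x\}
\]
is closed and contains neither $x$ nor $y$. It is therefore unchanged if both
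inequalities are made strict, so it is also open in $K$. Since $K$ is connected, this set
is empty. Hence $x\prec y$ and $y\preceq z$ imply $x\prec z$, and $\preceq$ is a total
order on $K$.

The minimum $\min\{z,x\}$ for this order is continuous on $K\times K$, since it equals $z$
on the closed set $\{z\preceq x\}$ and $x$ on the closed set $\{x\preceq z\}$.
By compactness of $K$, the functions
\[
g(w,x)=\max_{z\preceq x}h(w,z)=\max_{z\in K}h\big(w,\min\{z,x\}\big)
\quad\mbox{and}\quad
\lambda(x)=\int_Ig(\gamma(t),x)\,dt
\]
are then continuous on $K\times K$ and on $K$, respectively. If $x\prec y$, then
$g(w,x)\leq g(w,y)$ for all $w\in K$. The inequality is strict for $w=x$, because
\[
g(x,x)=0<h(x,y)\leq g(x,y).
\]
As $\gamma$ passes through $x$ and the integrands are continuous, we get
$\lambda(x)<\lambda(y)$. Thus $\lambda$ is strictly increasing. Being continuous and
injective on the compact connected set $K$, it is a homeomorphism onto a compact
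interval. $\Box$

\section{Proof of Theorem~\ref{ImplCurv} and remarks on the assumptions}

After a left translation we have $p=0$. Let $f_1$ and $f_2$ define $\Sigma_1$ and
$\Sigma_2$ on a common open neighbourhood $\Omega$ of the origin, and set $f=(f_1,f_2)$.
The matrix $\nabla_Hf(0)$ is invertible, since its rows are nonzero multiples of the two
horizontal normals. Replacing $f$ by $\nabla_Hf(0)^{-1}f$, which has the same zeros, we
may assume that $\nabla_Hf(0)=\Id$. By \eqref{diff} we have $f(0,t)=o(\sqrt{|t|})$.
Together with the continuity of $\nabla_Hf$, this allows us to fix $r>0$ such that
$D_{2r}\subset\Omega$ and \eqref{small} holds. We set
\[
Z=D_{2r}\cap f^{-1}(0)=\Sigma_1\cap\Sigma_2\cap D_{2r}.
\]
If $x$ and $x\cdot v$ belong to $Z$, with $v\in\R^2$, then \eqref{key} reads
$|v|\leq|v|/2$, so $v=0$. In other words,
\begin{equation}\label{unique}
x,y\in Z\ \mbox{ and }\ h(x,y)=0\quad\Longrightarrow\quad x=y.
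\end{equation}

Let $\gamma:I\lra Z$ be the curve of Theorem~\ref{path}, with endpoints $a$ and $b$, and
let $K=\gamma(I)$. We define $O$ as the part of $D_{2r}$ between the horizontal planes at
$a$ and $b$, namely
\[
O=\{q\in D_{2r}:\ h(a,q)\geq0\geq h(b,q)\}.
\]
This compact convex set is a neighbourhood of the origin, because $h(a,0)=-a_2>0$ and
$h(b,0)=-b_2<0$. If $q\in Z\cap O$, then the intermediate value theorem gives $t\in I$
with $h(\gamma(t),q)=0$, and \eqref{unique} forces $q=\gamma(t)$. Hence $Z\cap O=K\cap O$.

By \eqref{unique}, Lemma~\ref{order} applies to $K$, and we obtain
\[
\Sigma_1\cap\Sigma_2\cap O=K\cap O=\{q\in K:\ \lambda(a)\leq\lambda(q)\leq\lambda(b)\}.
\]
This set contains the origin, and $\lambda(a)<\lambda(0)<\lambda(b)$. The required curve is
\[
\Gamma(s)=\lambda^{-1}\big((1-s)\,\lambda(a)+s\,\lambda(b)\big),\qquad s\in[0,1].
\quad\Box
\]

\subsection{Higher dimensions and Lipschitz perturbations}

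We have only used that $\omega$ is bilinear and antisymmetric, with
$|\omega(u,v)|\leq|u|\,|v|$. The standard symplectic form of $\R^{2n}$ has the same
properties. Replacing $\R^2$ by $\R^{2n}$ throughout, we recover Kozhevnikov's theorem
that a level set of a $\cC^1$ mapping from an open subset of $\H^n$ to $\R^{2n}$ is a
simple arc near each point where $\nabla_Hf$ is invertible.

Moreover, differentiability only served to obtain \eqref{key} and the bound on $|f(0,t)|$
in \eqref{small}. Both estimates hold for $f(x)=x_1+e(x)$ whenever $e(0)=0$ and $e$ is
$1/4$-Lipschitz on $(D_{2r},d)$. The zero set of any such mapping is therefore also a
simple arc in a neighbourhood of the origin.

\end{document}
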